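# Simulated and Parallel Tempering: Quasi-Polynomial Equivalence and Superpolynomial Separation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zheng proved that, when neighbouring temperatures overlap, rapid mixing of parallel tempering implies rapid mixing of simulated tempering. We show that the converse is false, and we determine by how much it can fail. For any $N$ reversible dynamics, if simulated tempering relaxes in time $t$, then parallel tempering relaxes in time at most $(288t)^{\log_2N+O(1)}$, and the exponent is optimal up to an additive constant. The proof uses the switching description of replica exchange, in which the replicas keep their states and exchange their temperatures. We then construct a spin system of size $d$, with Metropolis dynamics, equally spaced inverse temperatures and acceptance rates as close to one as desired, on which simulated tempering relaxes in polynomial time and parallel tempering in time $d^{\Theta(\log d)}$. The lower bound holds for every exchange graph and every exchange rate, infinite swapping included.

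## 1. Introduction

Simulated tempering [14] and parallel tempering [10, 11] sample a multimodal distribution with the help of a ladder $\pi_1,\dots,\pi_N$ of distributions, usually the Gibbs measures of one energy at $N$ temperatures. The first moves a single replica along the ladder, and needs the normalising constants to do so. The second keeps one replica at each level and exchanges neighbours, so that these constants cancel. In return, a replica can move in one direction only when another is able to move in the opposite one. This paper determines how much that constraint can cost.

Zheng [18] proved that polynomial mixing of parallel tempering implies polynomial mixing of simulated tempering, provided that the overlap of consecutive distributions is bounded below. Bhatnagar and Randall [2, Section 3.2] record the converse as unknown. Upper bounds on the relaxation time of parallel tempering have instead been derived from the structure of the target, through a partition into modes [12, 13, 16, 17], Lyapunov functions [7] or the partition function [15], while several results on mixtures concern simulated tempering alone [9, 19].

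The closest work is that of Lee and Shen [12]. For a fixed partition into modes they prove a bound in which a bottleneck ratio is raised to a power of order $\log N$, and they give an instance where such a power is necessary. The weights of that instance are prescribed by hand, with a different mode dominating each level, and they leave a more natural example open.

We prove three results. Let $t_{\rm st}$ and $t_{\rm swap}$ be the relaxation times of simulated and parallel tempering in continuous time. The first result is that, for every ladder of reversible dynamics on any Polish space,
$$
t_{\rm swap}\le N\,(288\,t_{\rm st})^{\lceil\log_2(N-1)\rceil+2}\tag{1.1}
$$
(Theorem 2.8). No partition, overlap or Gibbs form is assumed. Every polynomial bound on $t_{\rm st}$ therefore gives a quasi-polynomial bound on $t_{\rm swap}$. The second is that, for each $N$, the exponent in (1.1) cannot be lowered below $\lceil\log_2N\rceil$ (Proposition 3.1). The example is a variant of that of [12].

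The third result disproves the converse of Zheng's theorem under its own hypothesis. For every $\alpha\in[\frac12,1)$ we temper an explicit energy on $d+\log_2(d+1)+1$ binary spins, using single-spin Metropolis dynamics and about $d^\alpha$ equally spaced inverse temperatures. All overlaps are at least $1-\frac13d^{1/2-\alpha}$, and
$$
t_{\rm st}\le d^9,\qquad t_{\rm swap}=d^{\Theta(\log d)}\tag{1.2}
$$
(Theorem 4.2). This also gives a tempered example of the kind sought in [12].

Both (1.1) and (1.2) rest on the relation between *swapping* and *switching* of Díaz-Pérez and Mulet [6], which makes pathwise a correspondence used in [8]. In the switching process $(\widehat{\mathbf X},\Lambda)$ an exchange leaves the states $\widehat{\mathbf X}$ of the replicas untouched and changes only the *label* $\Lambda$, the permutation that assigns levels to replicas. Parallel tempering is the quotient $\Lambda\widehat{\mathbf X}$, and in equilibrium the label is uniform.

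For the upper bound, this lets us attach a flow of simulated tempering to each replica and multiply these flows while the label follows a prescribed schedule. The schedule is the halving recursion of [12], familiar from reversible computation [1]. The new ingredient is that every replica is a *signed* sum of two parts, each able to travel monotonically to one end of the ladder. For the lower bound, following the replicas reveals a conservation law that confines those which are far from their natural level.

Section 2 proves (1.1), Section 3 treats the exponent and Section 4 the spin system. The estimates on that system that do not involve exchanges are in the appendices.

*Notation.* We write $[N]=\{1,\dots,N\}$, $\mathfrak S_N$ for its permutations, $\tau_{ij}$ for a transposition and $\tau_e:=\tau_{e,e+1}$. Permutations act on $E^N$ by $(\theta\mathbf y)^k=y^{\theta^{-1}(k)}$, and $\langle\cdot\rangle$ is the uniform average over $\theta\in\mathfrak S_N$. For positive measures, $\mu\wedge\nu$ is their minimum and $|\mu|$ the total mass. Hilbert spaces are real and separable. For the inequalities of Efron–Stein, Hoeffding, McDiarmid and Pinsker we refer to [3].

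## 2. Comparison of the relaxation times

This section defines the three processes through their Dirichlet forms and bounds the two replica processes in terms of simulated tempering.

**Definition 2.1 (Ladder).** A *ladder* consists of $N\ge2$ Markov processes on a Polish space $E$, called *species*. Species $k$ is reversible for a probability $\pi_k$, with a strongly continuous semigroup on $L^2(\pi_k)$. Its Dirichlet form is $D_k(f)=\|S_kf\|^2$, where $S_k$ is the square root of minus its generator, and $D_k=\infty$ outside the domain of $S_k$. The *edge* $e\in[N-1]$ joins the *levels* $e$ and $e+1$. We put $\omega_e:=\pi_e\wedge\pi_{e+1}$ and call $|\omega_e|$ the *overlap*.

We regard functions in $L^2(\pi_e)$ or $L^2(\pi_{e+1})$ as elements of $L^2(\omega_e)$, which does not increase their norm.

**Definition 2.2 (Simulated tempering).** Simulated tempering follows species $k$ while at level $k$, and jumps from $(x,k)$ to $(x,k\pm1)$ at rate $1\wedge\frac{d\pi_{k\pm1}}{d\pi_k}(x)$. For $f=(f_1,\dots,f_N)$ set
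$$
\mathcal E_{\rm st}(f):=\sum_kD_k(f_k)+\sum_e\int(f_{e+1}-f_e)^2\,d\omega_e .
$$
Its relaxation time $t_{\rm st}$, the inverse of its spectral gap, is the best constant in
$$
\inf_{c\in\mathbb R}\sum_k\|f_k-c\|^2_{L^2(\pi_k)}\le t_{\rm st}\,\mathcal E_{\rm st}(f).\tag{2.1}
$$

Under the label $\theta$, replica $a$ is at level $\theta(a)$. Put $\pi^\theta:=\bigotimes_a\pi_{\theta(a)}$ and $\pi:=\pi^{\rm id}$. Expand $F\in L^2(\pi^\theta)$ as $\sum_nf_n(y^a)u_n$, with $(u_n)$ an orthonormal basis of the functions of the other variables. The energy of $F$ in the variable $y^a$ is $D^{\theta,a}(F):=\sum_nD_{\theta(a)}(f_n)$.

**Definition 2.3 (Switching and swapping).** In the *switching process* on $E^N\times\mathfrak S_N$ the replicas independently follow the species of their levels, and the label jumps from $\theta$ to $\tau_e\theta$ at rate $1\wedge\frac{d\pi^{\tau_e\theta}}{d\pi^\theta}(\mathbf y)$. It is reversible for $\tilde\pi(d\mathbf y,\theta):=\pi^\theta(d\mathbf y)/N!$, and its Dirichlet form at $F=(F_\theta)_\theta$ is
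$$
\mathcal E_{\rm rs}(F):=\Bigl\langle\sum_aD^{\theta,a}(F_\theta)+\frac12\sum_e\int(F_{\tau_e\theta}-F_\theta)^2\,d(\pi^\theta\wedge\pi^{\tau_e\theta})\Bigr\rangle .
$$
The *swapping process*, or parallel tempering, is its image under $\Phi(\mathbf y,\theta):=\theta\mathbf y$. It is reversible for $\pi$, with $\mathcal E_{\rm swap}(G)=\mathcal E_{\rm rs}(G\circ\Phi)$. The relaxation times are the best constants in $\operatorname{Var}_{\tilde\pi}\le t_{\rm rs}\mathcal E_{\rm rs}$ and $\operatorname{Var}_\pi\le t_{\rm swap}\mathcal E_{\rm swap}$.

**Proposition 2.4.** *We have $t_{\rm swap}\le t_{\rm rs}$ and $t_{\rm st}\le t_{\rm rs}$. Moreover $|\omega_e|\ge1/(2t_{\rm st})$ for every $e$, and $t_{\rm st}\ge N(N+1)/12\ge\frac12$.*

*Proof.* The first inequality, which is part of the splitting of decay rates in [6], follows by taking $F=G\circ\Phi$.

For the second, follow one replica by taking $F_\theta(\mathbf y)=f_{\theta(1)}(y^1)$. Its variance is $1/N$ times the left-hand side of (2.1). The edge $e$ contributes to its energy only if $\theta(1)\in\{e,e+1\}$, and then the first marginal of $\pi^\theta\wedge\pi^{\tau_e\theta}$ is at most $\omega_e$. Hence $\mathcal E_{\rm rs}(F)\le\mathcal E_{\rm st}(f)/N$.

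The last two claims follow from (2.1) with $f_k=\mathbf 1_{\{k>e\}}$ and $f_k=k$. ∎

In Sections 2.1 and 2.2 we assume $t_{\rm st}<\infty$ and put $K:=(2t_{\rm st})^{1/2}\ge1$.

### 2.1 Tracks and the splitting of a replica

**Definition 2.5 (Track).** Let $i<j$ be levels and $H$ a Hilbert space. A *track on $[i,j]$ of size $K_A$*, with values in $H$, is a family of operators $A_e:L^2(\omega_e)\to H$, $i\le e<j$, of norm at most $K_A$, such that
$$
\|A_{k-1}f-A_kf\|\le K_A\,D_k(f)^{1/2},\qquad i<k<j .
$$

Inequalities of this kind are always meant for all $f$ of finite energy. For $H=\mathbb R$, a track is a sequence of signed measures, one on each edge, such that the species at each intermediate level converts one into the next at bounded cost. It can be travelled in either direction, and its restriction to a subinterval is a track.

**Lemma 2.6 (Splitting).** *Let $k\in[N]$. There are tracks $L,L^\circ$ on $[1,k]$ and $R,R^\circ$ on $[k,N]$, of size $K$ and with values in $L^2(\pi_k)$, with the following properties. The first two are absent if $k=1$, and the last two if $k=N$.*

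1. *$\|f-L_{k-1}f-R_kf\|\le KD_k(f)^{1/2}$.*
2. *$\|f-\pi_k(f)-L^\circ_{k-1}f-R^\circ_kf\|\le KD_k(f)^{1/2}$, and*
$$
\|L^\circ_1f\|\le KD_1(f)^{1/2},\qquad\|R^\circ_{N-1}f\|\le KD_N(f)^{1/2}.\tag{2.2}
$$

*Proof.* For $f=(f_l)_l$ of finite energy set
$$
\nabla f:=\bigl((f_{e+1}-f_e)_e,\ (S_lf_l)_l\bigr)\in\bigoplus_eL^2(\omega_e)\oplus\bigoplus_lL^2(\pi_l),
$$
so that $\|\nabla f\|^2=\mathcal E_{\rm st}(f)$. Let $U$ be a linear map into $L^2(\pi_k)$ with $\|Uf\|\le K\|\nabla f\|$. Then $U=\tilde U\nabla$ with $\|\tilde U\|\le K$: define $\tilde U$ on the range of $\nabla$, extend it by continuity, and set it to zero on the orthogonal complement.

Let $U_e$ be the restriction of $\tilde U$ to $L^2(\omega_e)$, with $U_0=U_N=0$. Let $\iota_lg$ be the vector equal to $g$ at level $l$ and to zero elsewhere. Applying the factorisation to it gives
$$
\|U\iota_lg-U_{l-1}g+U_lg\|\le KD_l(g)^{1/2},\qquad l\in[N].\tag{2.3}
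$$

For (1), choose $o\in\{1,N\}\setminus\{k\}$ and let $Uf:=f_k-\pi_o(f_o)$. For every constant $c$ we have $\|Uf\|\le\|f_k-c\|+\|f_o-c\|$, so $\|Uf\|\le K\|\nabla f\|$ by (2.1). Moreover $U\iota_kg=g$, and $U\iota_l=0$ at every level interior to $[1,k]$ or to $[k,N]$. By (2.3), $L_e:=U_e$ for $e<k$ and $R_e:=-U_e$ for $e\ge k$ are tracks satisfying (1).

For (2), do the same with $Uf:=f_k-\pi_k(f_k)$. Now $U\iota_l=0$ for every $l\ne k$, and the cases $l=1$ and $l=N$ of (2.3) give (2.2). ∎

A trajectory of simulated tempering may have to change direction many times. The lemma removes these changes, at the price of using signed measures. By (2.2), the two parts of a centred perturbation disappear when they reach the ends of the ladder.

### 2.2 Exchange of two distant replicas

Fix $F$ with $\mathcal E_{\rm rs}(F)\le1$. For a bounded operator $T$ from $L^2(\pi_{\theta(a)})$ to a Hilbert space, $T^a$ denotes $T\otimes I$ acting on the variable $y^a$. Operators attached to different replicas commute, and $\|T^a\|=\|T\|$. Expanding in an orthonormal basis of the other variables shows that
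$$
\|Tf\|\le cD_{\theta(a)}(f)^{1/2}\ \text{ for all }f\quad\Longrightarrow\quad\|T^aF_\theta\|\le cD^{\theta,a}(F_\theta)^{1/2}.\tag{2.4}
$$
For vectors $X_\theta$ in Hilbert spaces that may depend on $\theta$, put $\|X_\theta\|_*:=\langle\|X_\theta\|^2\rangle^{1/2}$. Since the label is uniform, this norm is unchanged when $\theta$ is replaced by $\sigma\theta$ for a fixed $\sigma$.

**Lemma 2.7.** *Let $A,B$ be tracks on $[i,j]$ of sizes $K_A,K_B$, and write $a=\theta^{-1}(i)$, $b=\theta^{-1}(j)$. Then*
$$
\bigl\|A_i^aB_{j-1}^bF_\theta-A_{j-1}^aB_i^bF_{\tau_{ij}\theta}\bigr\|_*\le\kappa_{j-i}K_AK_B,\qquad\kappa_\ell:=\sqrt2\,(12K)^{\lceil\log_2\ell\rceil}.
$$

*Proof.* We may take $K_A=K_B=1$, and we use induction on $\ell=j-i$. For $\ell=1$ the same operator acts on both terms, and
$$
\pi^\theta\wedge\pi^{\tau_i\theta}\ \ge\ \omega_i(dy^a)\,\omega_i(dy^b)\prod_{c\ne a,b}\pi_{\theta(c)}(dy^c).\tag{2.5}
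$$
The square of the norm is therefore at most $2\mathcal E_{\rm rs}(F)\le2$.

Let $\ell\ge2$, $k:=i+\lfloor\ell/2\rfloor$, $c:=\theta^{-1}(k)$ and $\kappa:=\kappa_{\lceil\ell/2\rceil}$. Let $L,R$ be the tracks of Lemma 2.6(1) for the level $k$. Replica $c$ is at level $k$ under both $\theta$ and $\tau_{ij}\theta$. By (2.4), inserting $L^c_{k-1}+R^c_k$ in front of either term changes it by at most $K$ in $\|\cdot\|_*$.

We treat the two summands separately, the first by the left half of the following table and the second by the right half.
$$
\begin{array}{c|ccc|ccc}
 &a&c&b&a&c&b\\\hline
0&i,\ A_i&k,\ L_{k-1}&j,\ B_{j-1}&i,\ A_i&k,\ R_k&j,\ B_{j-1}\\
1&k,\ A_{k-1}&i,\ L_i&j,\ B_{j-1}&i,\ A_i&j,\ R_{j-1}&k,\ B_k\\
2&k,\ A_k&i,\ L_i&j,\ B_{j-1}&i,\ A_i&j,\ R_{j-1}&k,\ B_{k-1}\\
3&j,\ A_{j-1}&i,\ L_i&k,\ B_k&k,\ A_{k-1}&j,\ R_{j-1}&i,\ B_i\\
4&j,\ A_{j-1}&i,\ L_i&k,\ B_{k-1}&k,\ A_k&j,\ R_{j-1}&i,\ B_i\\
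5&j,\ A_{j-1}&k,\ L_{k-1}&i,\ B_i&j,\ A_{j-1}&k,\ R_k&i,\ B_i
\end{array}
$$
An entry gives the level of a replica and the operator applied to its variable. A half-row stands for the product of its three operators applied to $F_{\sigma\theta}$, where $\sigma$ is the permutation of $\{i,k,j\}$ that produces the listed levels. For fixed $\theta$ all these vectors lie in the same Hilbert space, and rows $0$ and $5$ are the vectors to be compared.

Each of the passages $0\to1$, $2\to3$ and $4\to5$ is the induction hypothesis on $[i,k]$ or $[k,j]$ for two of the tracks, composed with one operator of the third. It costs at most $\kappa K$. Each of the passages $1\to2$ and $3\to4$ costs at most $K$, by (2.4) and the track property of $A$ or $B$ at the level $k$. The total is
$$
2K+2(3\kappa+2)K\le12K\kappa=\kappa_\ell .\qquad∎
$$

### 2.3 The upper bound

**Theorem 2.8.** *For every ladder, with $\rho:=\lceil\log_2(N-1)\rceil$,*
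$$
t_{\rm swap}\le N(288\,t_{\rm st})^{\rho+2},\qquad t_{\rm st}\le t_{\rm rs}\le N^4(288\,t_{\rm st})^{\rho+4}.
$$

*Proof.* We may assume $t:=t_{\rm st}<\infty$. By homogeneity it suffices to bound the variance of $F$ when $\mathcal E_{\rm rs}(F)\le1$. Put $\kappa:=\kappa_{N-1}$.

*Variance at fixed label.* Fix $k$, let $a=\theta^{-1}(k)$, and take $L^\circ,R^\circ$ from Lemma 2.6(2). Writing $\pi_k^a$ for integration in $y^a$, we have
$$
\|F_\theta-\pi_k^aF_\theta\|_*\le K+\|(L^\circ_{k-1})^aF_\theta\|_*+\|(R^\circ_k)^aF_\theta\|_* .
$$
Suppose $k<N$. The partner of $a$ will be $b=\theta^{-1}(N)$. At the level $N$, Lemma 2.6(1) has a single track $B$, and $\|f-B_{N-1}f\|\le KD_N(f)^{1/2}$. Using this, then Lemma 2.7 on $[k,N]$, and then (2.2), we obtain
$$
\begin{aligned}
\|(R^\circ_k)^aF_\theta\|_*&\le K^2+\|(R^\circ_k)^aB^b_{N-1}F_\theta\|_*\\
&\le K^2+\kappa K^2+\|(R^\circ_{N-1})^aB_k^bF_{\tau_{kN}\theta}\|_*\le(\kappa+2)K^2 .
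\end{aligned}
$$
The term with $L^\circ$ obeys the same bound, with the replica at level $1$ as partner. Hence $\|F_\theta-\pi^a_kF_\theta\|_*\le(2\kappa+5)K^2\le6\kappa K^2$. The Efron–Stein inequality for the product measure $\pi^\theta$ gives
$$
\langle\operatorname{Var}_{\pi^\theta}F_\theta\rangle\le36N\kappa^2K^4=288Nt^2(288t)^\rho=:\Gamma .\tag{2.6}
$$
For $F=G\circ\Phi$ the left-hand side is $\operatorname{Var}_\pi G$, which proves the first bound.

*Variance of the label.* Let $\varphi(\theta):=\pi^\theta(F_\theta)$. The measure $\mu:=\pi^\theta\wedge\pi^{\tau_e\theta}$ has mass at least $|\omega_e|^2\ge1/(4t^2)$, by (2.5) and Proposition 2.4. Inserting $F_\theta$ and $F_{\tau_e\theta}$ between the two means and integrating against $\mu$ gives
$$
(\varphi(\tau_e\theta)-\varphi(\theta))^2\le12t^2\Bigl[\operatorname{Var}_{\pi^\theta}F_\theta+\operatorname{Var}_{\pi^{\tau_e\theta}}F_{\tau_e\theta}+\int(F_{\tau_e\theta}-F_\theta)^2d\mu\Bigr].
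$$
Thus $\frac12\langle\sum_e(\varphi(\tau_e\theta)-\varphi(\theta))^2\rangle\le12t^2((N-1)\Gamma+1)\le12t^2N\Gamma$. This is the Dirichlet form of the interchange process on a path with unit rates. Its spectral gap equals that of the random walk on the path [4], namely $4\sin^2(\pi/2N)\ge4/N^2$. So $\varphi$ has variance at most $3N^3t^2\Gamma$. Adding (2.6),
$$
\operatorname{Var}_{\tilde\pi}F\le4N^3t^2\Gamma\le N^4(288t)^{\rho+4}.
$$
The lower bound on $t_{\rm rs}$ is in Proposition 2.4. ∎

Since $N\le4t_{\rm st}$, both upper bounds are of the form $(288t_{\rm st})^{\log_2N+O(1)}$. Combined with Zheng's inequality, whose short proof in our normalisation we include, they compare all three processes.

**Corollary 2.9.** *If all overlaps are at least $\delta$, then $t_{\rm st}\le4N^2(1+t_{\rm swap})/\delta$. Consequently, for a family of ladders in which $N$ and $1/\delta$ are polynomial in a parameter $d$, if one of $t_{\rm st},t_{\rm swap},t_{\rm rs}$ is at most $\exp((\log d)^{O(1)})$, then so are the other two.*

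*Proof.* The function $G(\mathbf x)=\sum_kf_k(x^k)$ has $\mathcal E_{\rm swap}(G)\le2\mathcal E_{\rm st}(f)$, because the marginals $e$ and $e+1$ of $\pi\wedge\pi^{\tau_e}$ are at most $\omega_e$. Hence $\sum_k\operatorname{Var}_{\pi_k}f_k\le2t_{\rm swap}\mathcal E_{\rm st}(f)$. Integrating against $\omega_e$ as in the last proof,
$$
\delta\sum_e\bigl(\pi_{e+1}(f_{e+1})-\pi_e(f_e)\bigr)^2\le3(4t_{\rm swap}+1)\,\mathcal E_{\rm st}(f).
$$
The Poincaré inequality on the path now gives $t_{\rm st}\le2t_{\rm swap}+3N^2(4t_{\rm swap}+1)/(4\delta)$, and hence the first claim. The second follows from Theorem 2.8 and Proposition 2.4. ∎

**Remark 2.10 (Exchange graphs with cycles).** Theorem 2.8 uses the linear order of the levels. Take three levels forming a triangle, with indices modulo $3$, and $E=\{x_1,x_2,x_3,*\}$. Let $\pi_k$ be uniform on $\{x_{k-1},x_k,*\}$, and let species $k$ move only between $x_{k-1}$ and $*$. Simulated tempering is irreducible on its support, whereas the swapping process never leaves $(x_1,x_2,x_3)$.

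## 3. The optimal exponent

Each halving in Lemma 2.7 costs one power of $t_{\rm st}$. To see that this loss is real we use a one-sided variant of the instance of [12], which reduces to the East model.

In that model each site $1,2,\dots$ may carry a pebble. Site $1$ may always be changed, and site $e+1$ may be changed only while $e$ carries a pebble. Chung, Diaconis and Graham [5] proved that, starting from no pebbles and never using more than $n$ at a time, no site beyond $2^n-1$ can be pebbled.

**Proposition 3.1.** *For every $N\ge2$ there are finite ladders with $N$ levels, with $t_{\rm st}$ finite and arbitrarily large, such that*
$$
t_{\rm swap}\ge\frac1{6N}\Bigl(\frac{t_{\rm st}}{2N^4}\Bigr)^{\lceil\log_2N\rceil}.
$$

*Proof.* Let $0<\varepsilon\le1/(2N^2)$ and $E=[N]\times\{+,-\}$. Under $\pi_k$ the sign is uniform and independent of the first coordinate $h$. Each value $h>k$ has probability $\varepsilon$, and the remaining mass is on $h=k$. Species $1$ resamples from $\pi_1$ at rate one, and the other species do not move.

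If $\pi_k(x)>0$, then $\pi_1(x)$ and all $\omega_e(x)$ with $e<k$ are at least $\varepsilon/2$. By telescoping and Cauchy–Schwarz, $(f_k(x)-\pi_1(f_1))^2\le(2N/\varepsilon)\mathcal E_{\rm st}(f)$, so $t_{\rm st}\le2N^2/\varepsilon$. Since $|\omega_1|\le N\varepsilon$, Proposition 2.4 shows that $t_{\rm st}\to\infty$ as $\varepsilon\to0$.

In the swapping process, put a pebble on $k$ when the state at level $k$ has $h>k$. An exchange across $e$ requires a pebble on $e$ and leaves one there, so the pebbles follow the East rules. Let $n:=\lceil\log_2N\rceil-1$. Let $\mathcal A$ be the set of configurations reachable, with at most $n$ pebbles at all times, from a configuration with no pebble and with sign $+$ at level $N$.

Since $2^n-1<N-1$, the level $N-1$ is never pebbled along the way, so the sign at level $N$ never changes. Hence $\frac14\le\frac12(1-N^2\varepsilon)\le\pi(\mathcal A)\le\frac12$. Every jump out of $\mathcal A$ leads to a configuration with more than $n$ pebbles, and these have probability at most $(N^2\varepsilon)^{n+1}$. The total jump rate is at most $N$, so by reversibility $\mathcal E_{\rm swap}(\mathbf 1_{\mathcal A})\le N(N^2\varepsilon)^{n+1}$. The claim follows from $\operatorname{Var}_\pi\mathbf 1_{\mathcal A}\ge\frac3{16}$ and $1/\varepsilon\ge t_{\rm st}/(2N^2)$. ∎

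The best exponent at fixed $N$ thus lies between $\lceil\log_2N\rceil$ and $\lceil\log_2(N-1)\rceil+2$; we do not determine it exactly. The overlaps in this example tend to zero, so it does not yet bear on Zheng's theorem.

## 4. A tempered spin system

We now consider independent spins in a field, together with a short register that is rewarded for recording their sum. A parity check freezes the register at low temperature.

**Definition 4.1 (Spins with a register).** Fix $\alpha\in[\frac12,1)$, and let $d=2^\ell-1$ and $E=\{0,1\}^{\ell+1}\times\{0,1\}^d$. For $(s,z)\in E$, let $v\in\{0,\dots,d\}$ be the integer with binary digits $s_1,\dots,s_\ell$, let $o\in\{0,1\}$ be the parity of $s_1+\dots+s_{\ell+1}$, and let $|z|:=\sum_iz_i$. The energy is
$$
H(s,z):=-|z|-V\mathbf 1_{\{v=|z|\}}+Wo,\qquad V:=6\log d,\quad W:=d^{1/4}.
$$
Let $M:=\lceil d^\alpha\rceil$, $N:=M+1$, $\beta_k:=(k-1)/M$ and $\pi_k\propto e^{-\beta_kH}$. Species $k$ flips each spin of $(s,z)$ at the Metropolis rate $1\wedge e^{-\beta_k\Delta H}$.

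The map $s\mapsto(v,o)$ is a bijection. Therefore, at inverse temperature $\beta$, the spins $z_i$, the parity $o$ and the event $\{v\ne|z|\}$ are independent, with
$$
\mathbb P(z_i=1)=\psi(\beta):=\frac{e^\beta}{1+e^\beta},\qquad\mathbb P(o=1)=\frac1{1+e^{\beta W}},\qquad\mathbb P(v\ne|z|)=\frac d{d+e^{\beta V}}.\tag{4.1}
$$

By *infinite swapping* we mean the fast-exchange limit of the states of the replicas [6, 8]. It is reversible for $\langle\pi^\theta\rangle$, and its Dirichlet form is $\mathcal E_{\rm rs}$ restricted to the functions that do not depend on $\theta$.

**Theorem 4.2.** *There are $c,C>0$, depending only on $\alpha$, such that the following hold for all large $d$.*

1. *All overlaps are at least $1-\frac13d^{1/2-\alpha}$.*
2. *$t_{\rm st}\le d^9$.*
3. *$d^{\,c\log d}\le t_{\rm swap}\le t_{\rm rs}\le d^{\,C\log d}$.*

*The lower bound in (3) remains valid if the exchanges are replaced by any $\pi$-reversible jump mechanism that only permutes the coordinates, and it holds for infinite swapping.*

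Parts (1) and (2) are proved in Appendix A, and the upper bound in (3) then follows from Theorem 2.8. The rest of this section proves the lower bound. By (2.5), exchanges are accepted in equilibrium with probability at least $|\omega_e|^2\ge\frac49$, and this probability tends to one when $\alpha>\frac12$.

**Remark 4.3 (Discrete time and mixing times).** The chains of [2] attempt one randomly chosen move per step, so their Dirichlet forms are within a factor $O(Nd)$ of ours. Moreover the smallest atom of the invariant law of simulated tempering is $e^{-O(d)}$. The separation therefore also holds for these chains and for their total variation mixing times.

### 4.1 Tame configurations

We place level $k$ at the *position* $y_k:=d\,\psi(\beta_k)$, the mean of $|z|$ under $\pi_k$. The level is *cold* if $y_k\ge y_*:=d\,\psi(\frac12)$. We have $y_{k+1}-y_k\ge d/(6M)$ and $y_N-y_*\ge d/10$. Set
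$$
\eta:=\frac{1-\alpha}4,\qquad r:=d^{1-2\eta},\qquad\lambda:=d^{1-\eta},\qquad n:=\Bigl\lfloor\frac{\eta\log d}{2\log100}\Bigr\rfloor,
$$
and take $d$ large enough that $n\ge1$. For $j\in\mathbb Z$, the function $g_j(u):=1\wedge(u/\lambda-j)_+$ rises from $0$ to $1$ across the *block* $[j\lambda,(j+1)\lambda]$.

For $\mathbf x\in E^N$ write $v_k,o_k,z^k$ for the data at level $k$. A cold level is *stray* if $|v_k-y_k|>r$. The configuration is *tame* if:

- **(T1)** $\bigl||z^k|-y_k\bigr|\le r$ for every $k$;
- **(T2)** $o_k=0$ for every cold $k$;
- **(T3)** at most $n$ levels are stray;
- **(T4)** for every $j$, the sum of $g_j(v_k)-g_j(y_k)$ over the cold levels that are not stray has modulus at most $\frac14$.

**Lemma 4.4.** *For large $d$, $\pi(\text{not tame})\le2d^{-n-1}$.*

*Proof.* See Appendix B. ∎

Two tame configurations are *adjacent* if they differ by one spin flip or by an arbitrary permutation of the coordinates. A *class* is a connected component of this graph that contains a configuration without strays.

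We read a path in this graph in the switching description, so that a permutation changes the levels of the replicas and not their states. A replica has a position $p$, that of its level, and a *home* $v$, the value of its register. Its *span* is the closed interval between $p$ and $v$, and it is cold or stray when its level is. Each step obeys two rules.

- **(R1)** Every position changes by at most $2r$. Indeed, a flip changes no position, while a permutation preserves the value $|z|$ of each replica and (T1) holds before and after it.
- **(R2)** The home of a replica that is cold before or after the step does not change. Indeed, flipping a spin of the register changes the parity, which (T2) forbids.

### 4.2 Confinement of the stray replicas

A tame configuration has the property $\mathsf P(m,w)$ if there is a set $Q\subset\mathbb R$ of at most $m$ points, a *witness*, for which the following holds. Call a stray *covered* if its position is within distance $w$ of $Q\cup\{y_*\}$. Then the union of the spans of the uncovered strays has Lebesgue measure at most $w$.

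By (T3), every tame configuration has $\mathsf P(n,w)$ for all $w\ge0$. The next lemma removes one point of the witness at the cost of a constant factor in $w$. It takes the place of the East estimate of Section 3.

**Lemma 4.5.** *Let $m\ge1$ and $w\ge2n\lambda$. If every configuration of a class has $\mathsf P(m,w)$, then every configuration of that class has $\mathsf P(m-1,100w)$.*

*Proof.* Note that $2r\le w$. Suppose that $\mathbf x$ in the class does not have $\mathsf P(m-1,100w)$, and let $Q$ be a witness of $\mathsf P(m,w)$ for $\mathbf x$. Then $Q$ has exactly $m$ points.

*Step 1. Every point of the witness is needed.* Each $q\in Q$ is at distance more than $99w$ from $y_*$ and from the other points of $Q$, since otherwise $Q\setminus\{q\}$ would witness $\mathsf P(m-1,100w)$. Moreover some stray $a_q$ within $w$ of $q$ has a span longer than $40w$. Otherwise the spans of all strays within $w$ of $q$ would lie in $[q-41w,q+41w]$, and $Q\setminus\{q\}$ would again be such a witness. In particular $q>y_*+99w$, and the home of $a_q$ is more than $39w$ away from $q$.

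*Step 2. The witnesses follow these replicas.* Take a path in the class from $\mathbf x$ to a configuration without strays. While $a_q$ stays within $13w$ of $q$ it is cold, keeps its home by (R2), and is a stray with span longer than $26w$. Hence there is a first step $T$ at which some $a_q$ is more than $12w$ away from its point $q$. By (R1), at all times $u\le T$ every $a_q$ is within $13w$ of $q$.

Let $Q_u$ be a witness of $\mathsf P(m,w)$ at time $u\le T$, with $Q_0=Q$. Every $a_q$ must be covered and is far from $y_*$, so $Q_u$ has a point within $w$ of each $a_q$. These $m$ points are distinct, and so they are all of $Q_u$. A replica at distance between $16w$ and $80w$ from some $q\in Q$ is therefore cold, and is either an uncovered stray or not a stray. In both cases
$$
|v-p|\le w.\tag{4.2}
$$

Fix $q$ such that $a:=a_q$ is more than $12w$ away from $q$ at time $T$. We assume that it is to the right of $q$. The other case is the mirror image, with $1-g_j$ in place of $g_j$ below.

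*Step 3. A free block.* At any time the spans of the uncovered strays form at most $n$ intervals of total length at most $w$, and so meet at most $w/\lambda+2n\le2w/\lambda$ blocks. The interval $[q+w,q+10w]$ contains at least $9w/\lambda-2>4w/\lambda$ blocks. One of them therefore meets no span of an uncovered stray at time $0$ or at time $T$. Let $g=g_j$ be its function.

*Step 4. A conserved quantity.* Let $Z:=[q-20w,q+20w]$, and let $\Psi_u$ be the sum of $g(v)-g(p)$ over the replicas with $p\in Z$ at time $u$. We claim that $\Psi_0=\Psi_T$.

Give a replica the value $g(v)$ when $p\in Z$, and the value $g(p)$ otherwise. Then $\Psi_u$ is the sum of all values minus the constant $\sum_kg(y_k)$. In one step, a replica that stays in $Z$ keeps its value by (R2), and one that stays outside keeps it by (R1). A replica that enters or leaves $Z$ is within $w$ of the same endpoint of $Z$ before and after the step. By (4.2), its home and both its positions are then on the same side of the chosen block, so it keeps its value too. This proves the claim.

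*Step 5. The contradiction.* Cold replicas outside $Z$ that are not strays contribute zero to the sum in (T4). Hence the replicas in $Z$ that are not strays contribute at most $\frac14$ in modulus to $\Psi_u$. At times $0$ and $T$ the uncovered strays contribute zero, by Step 3.

At time $0$ the covered strays in $Z$ have $p\le q+w$, so each contributes $g(v)\ge0$. At time $T$ they are within $2w$ of $a$, so they have $p>q+10w$ and each contributes $g(v)-1\le0$. The replica $a$ is among them at both times, and its home $v_a$ satisfies $g(v_a)\in\{0,1\}$.

If $g(v_a)=1$, then $\Psi_0\ge\frac34$ and $\Psi_T\le\frac14$. If $g(v_a)=0$, then $\Psi_0\ge-\frac14$ and $\Psi_T\le-\frac34$. Both cases contradict Step 4. ∎

### 4.3 The bottleneck

*Proof of the lower bound in Theorem 4.2.* Applying Lemma 4.5 $n$ times shows that every configuration of every class has $\mathsf P(0,w_*)$, where
$$
w_*:=100^n\cdot2n\lambda\le2n\,d^{1-\eta/2}=o(d).
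$$
Thus, within a class, every replica with $p>y_*+w_*$ has $|v-p|\le w_*$. Consider
$$
J(\mathbf x):=\sum_{k:\ y_k>y_*+w_*}(v_k-y_*-3w_*)_+ .
$$
A replica that crosses $y_*+w_*$ in one step has, when it is counted, $p\le y_*+2w_*$ and $v\le y_*+3w_*$, so it contributes zero. The other counted replicas keep their homes. Hence $J$ is constant on each class.

By Lemma 4.4 and (4.1), with probability $1-o(1)$ a configuration is tame and has $v_k=|z^k|$ at every cold level. It then has no strays and belongs to a class. On this event the term $k=N$ of $J$ is positive, so the value of $J$ and $z^1,\dots,z^{N-1}$ determine $|z^N|$. This binomial variable is independent of the other levels, and its atoms are $O(d^{-1/2})$. Therefore the classes have total probability $1-o(1)$, and the largest has probability $o(1)$. We may thus choose a union $\mathcal A$ of classes with $\frac13\le\pi(\mathcal A)\le\frac12$.

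Let $\widehat{\mathcal A}$ be the set of all permutations of configurations of $\mathcal A$. A tame element of $\widehat{\mathcal A}$ belongs to $\mathcal A$. Hence $\frac13\le\pi(\widehat{\mathcal A})\le\frac23$, and $G:=\mathbf 1_{\widehat{\mathcal A}}$ has variance at least $\frac29$.

No permutation of the coordinates changes $G$, and a spin flip that changes $G$ has an endpoint that is not tame. The total rate of flips is at most $N(d+\ell+1)$, so by reversibility
$$
\mathcal E_{\rm swap}(G)\le2N(d+\ell+1)\,\pi(\text{not tame})\le\tfrac29\,d^{1-n}
$$
for large $d$. Therefore $t_{\rm swap}\ge d^{\,n-1}\ge d^{\,c\log d}$.

The energy of $G$ is the same for every mechanism that only permutes coordinates. Since $G\circ\Phi$ does not depend on $\theta$, it has the same energy and variance for infinite swapping. ∎

The example shows where the two algorithms differ. A single replica can carry a mismatched register along the whole cold half of the ladder at polynomial cost. In parallel tempering the replicas it passes must be rearranged as well, and Lemma 4.5 shows that this requires of order $\log d$ mismatched registers at the same time.

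## Appendix A. Proof of Theorem 4.2(1) and (2)

*Proof of (1).* By the independence in (4.1), $\operatorname{Var}_\beta H\le(d+V^2+W^2)/4$ at every inverse temperature $\beta$. The sum of the two relative entropies between $\pi_e$ and $\pi_{e+1}$ equals
$$
\frac1M\int_{\beta_e}^{\beta_{e+1}}\operatorname{Var}_\beta H\,d\beta\le\frac{d+V^2+W^2}{4M^2}.
$$
By Pinsker's inequality this sum is at least $4(1-|\omega_e|)^2$. Hence $1-|\omega_e|\le\sqrt d/(3M)$ for large $d$. ∎

*Proof of (2).* Primes refer to the ladder with $V=0$. We have
$$
\frac{\pi_k}{\pi_k'}=\frac{(d+1)\,e^{\beta_kV\mathbf 1_{\{v=|z|\}}}}{d+e^{\beta_kV}}\in[d^{-6},\,d+1].
$$
Every conductance in $\mathcal E_{\rm st}$ is a minimum of two probabilities, so $\mathcal E_{\rm st}\ge d^{-6}\mathcal E'_{\rm st}$. Therefore $t_{\rm st}\le(d+1)d^6\,t'_{\rm st}$.

Write $\pi'_k=\mu_k\otimes\nu_k$, where $\mu_k$ is the law of $s$ and $\nu_k$ that of $z$. By (4.1), $\mu_k\le2\mu_j$ for $j\le k$. Since $\nu_k$ is also a marginal of $\pi_k$, part (1) gives $|\nu_e\wedge\nu_{e+1}|\ge\frac23$.

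Let $\mathcal E'_{\rm st}(f)\le1$ and $\bar f_k(s):=\nu_k(f_k(s,\cdot))$. The spins $z_i$ evolve independently, each with spectral gap at least one, so
$$
\pi'_k\bigl((f_k-\bar f_k)^2\bigr)\le D'_k(f_k).\tag{A.1}
$$
Since $\omega_e'\ge\frac12\mu_{e+1}\otimes(\nu_e\wedge\nu_{e+1})$, it follows that
$$
\tfrac13\,\mu_{e+1}\bigl((\bar f_{e+1}-\bar f_e)^2\bigr)\le3\Bigl[D'_e(f_e)+D'_{e+1}(f_{e+1})+\omega'_e\bigl((f_{e+1}-f_e)^2\bigr)\Bigr].
$$
Thus $\sum_e\mu_{e+1}((\bar f_{e+1}-\bar f_e)^2)\le18$. By Cauchy–Schwarz and $\mu_k\le2\mu_{e+1}$ for $e<k$,
$$
\mu_k\bigl((\bar f_k-\bar f_1)^2\bigr)\le36N.\tag{A.2}
$$
Species $1$ is the walk on the hypercube, whose gap is $2$. With $c:=\pi'_1(f_1)$,
$$
\mu_k\bigl((\bar f_1-c)^2\bigr)\le2\operatorname{Var}_{\pi'_1}f_1\le1.\tag{A.3}
$$
Summing (A.1)–(A.3) over $k$ gives $t'_{\rm st}\le3(1+36N^2+N)\le120N^2$. As $N=o(d)$, we obtain $t_{\rm st}\le d^9$ for large $d$. ∎

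## Appendix B. Proof of Lemma 4.4

By Hoeffding's inequality, (T1) fails with probability at most $2Ne^{-2r^2/d}=2Ne^{-2d^\alpha}$. By (4.1), (T2) fails with probability at most $Ne^{-W/2}$.

Call a cold level *mismatched* if $v_k\ne|z^k|$. These events are independent and have probability at most $d^{-2}$. More than $n$ of them therefore occur with probability at most $(Nd^{-2})^{n+1}\le d^{-n-1}$. Under (T1) every stray level is mismatched, which settles (T3).

For (T4), put
$$
\Sigma_j:=\sum_{k\text{ cold}}\bigl(g_j(|z^k|)-g_j(y_k)\bigr).
$$
When (T1) holds and at most $n$ levels are mismatched, the sum in (T4) differs from $\Sigma_j$ by at most $2nr/\lambda=o(1)$. Only the indices $0\le j\le d/\lambda$ matter, the other $g_j$ being constant on $[0,d]$.

We first bound the mean of $\Sigma_j$. If $X$ has mean $y$ and variance at most $d/4$, then for every real $c$
$$
0\le\mathbb E(X-c)_+-(y-c)_+\le\min\Bigl(\sqrt d,\ \frac d{|y-c|}\Bigr).
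$$
The first upper bound follows from $\mathbb E|X-y|\le\sqrt d$. The second follows from $(u-h)_+\le u^2/(4h)$, applied with $h=|y-c|$ and $u=\pm(X-y)$. The positions $y_k$ are at least $d/(6M)$ apart, so the sum of these bounds over $k$ is at most $2\sqrt d+12M(1+\log N)$. Since $\lambda g_j(u)=(u-j\lambda)_+-(u-(j+1)\lambda)_+$, we get, uniformly in $j$,
$$
|\mathbb E\Sigma_j|=O(M\log d/\lambda)=O(d^{-3\eta}\log d)=o(1).
$$

Finally, $\Sigma_j$ is a function of at most $dN$ independent spins, each of which changes it by at most $1/\lambda$. McDiarmid's inequality gives
$$
\mathbb P\bigl(|\Sigma_j-\mathbb E\Sigma_j|>\tfrac18\bigr)\le2e^{-\lambda^2/(32dN)},
$$
and $\lambda^2/(dN)\sim d^{2\eta}$. After a union bound over $j$, all the error probabilities other than $d^{-n-1}$ are at most $\exp(-d^{c'})$ for some $c'>0$. Their sum is below $d^{-n-1}$ for large $d$, because $n=O(\log d)$. ∎
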